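\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Rs}{{\cal R}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Ks}{{\cal K}}
\newcommand{\Ws}{{\cal W}}
\newcommand{\As}{{\cal A}}
\newcommand{\Bs}{{\mathfrak B}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Wo}{W_{\rm out}}
\newcommand{\Wi}{W_{\rm in}}

\begin{document}

\title{\Large\bf Borchers Triples, Crossing Symmetry\\ and the Inverse Scattering Problem}
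\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Analyticity and crossing symmetry of the scattering matrix serve as input in the construction of wedge--local quantum field theories. We show that, for the lightest particle of a massive theory, they follow from the defining properties of a Borchers triple. Neither local observables nor asymptotic completeness are needed, and particle production is admitted. In two spacetime dimensions no regularity assumption enters. Together with a known construction, this solves the two--particle inverse scattering problem for a scalar particle without bound states: the scattering functions of Borchers triples are exactly the Hermitian, crossing symmetric analytic functions on the physical strip which are bounded by one. In higher dimensions, a continuous and polynomially bounded scattering amplitude of a massive Borchers triple obeys the forward dispersion relation, under mild conditions on the one--particle states.
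\end{abstract}

\section{Introduction}

A Borchers triple consists of the algebra of observables in a wedge, the translations and the vacuum \cite{Bo}. Such triples underlie the operator algebraic construction of integrable models \cite{Sch,Le,AlLe} and the deformation of quantum field theories in any dimension \cite{GrLe,BuSu,BuLeSu,Le2}. Buchholz, Lechner and Summers \cite{BuLeSu} showed that warped convolution maps triples to triples. Since the resulting interaction is very special, they proposed to search for more general deformations. One would therefore like to know which interactions a Borchers triple can describe at all.

In the constructions just cited, the two--particle scattering matrix, or the factor by which it is deformed, is analytic in the rapidity and crossing symmetric. These properties are used to prove that opposite wedge algebras commute. Schroer argued that, conversely, crossing symmetry is the on--shell form of the KMS property of wedge algebras \cite{Sch,Sch2}. His argument applies if there are temperate wedge--local fields creating one--particle states, but Borchers, Buchholz and Schroer found that such fields exclude particle production \cite{BoBuSch}. Correa da Silva and Lechner proved that crossing symmetry is necessary within the class of twisted Araki--Woods algebras \cite{CoLe}, which are generated by fields of this kind. For general massive triples collision states are available \cite{BuSu,Du}, but to our knowledge no analyticity of the scattering matrix has been established.

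The classical proofs of dispersion relations and crossing symmetry \cite{Sy,BrEpGl,EpGlMa} do not cover this situation. They split a commutator into a retarded and an advanced part, which requires that it vanish on both sides of the light cone. The same holds for the extension to noncommutative field theory in \cite{ChMnTuVe}, and the analysis of cone--localized charges in \cite{BrEp} is based on a local net. A commutator of wedge operators vanishes on one side only. Moreover, a wedge operator can act on particles which are arbitrarily far away, so the usual reduction formulas are not at hand.

In this paper we derive analyticity and crossing symmetry from the triple alone, for the lightest particle. In two dimensions the scattering function of every massive Borchers triple is shown to be meromorphic in the physical strip and crossing symmetric. Its poles are confined to the positions fixed by the mass spectrum, and after their removal by a Blaschke product it is bounded by one (Theorem \ref{main}). These are the analyticity assumptions of the two--dimensional $S$--matrix bootstrap \cite{PPTRV}. For a scalar particle without bound states they are also sufficient, by the construction in \cite{CoLe}, so the possible scattering functions are completely determined (Theorem \ref{inverse}). In higher dimensions we obtain the forward dispersion relation and the positivity bounds of \cite{AADNR}, assuming that the amplitude is continuous and suitably bounded for real momenta (Theorem \ref{forward} and Corollary \ref{positivity}).

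The proof follows the old picture of a signal passing through a slab of matter \cite{To}. It also uses Symanzik's observation that, at fixed spatial distance, the on--shell kernel is an entire function of the energy \cite{Sy}. We place a target particle of momentum spread $\ep$ between two opposite wedges at a distance of order $L$. One wedge operator is smeared with a solution of the Klein--Gordon equation which is propagated in the \emph{spatial} direction. This solution is supported in the wedge, but it has modes which are exponentially large in $L$. The mass gap implies that these modes drop out exactly. If $\ep^{-1}\ll L\ll\ep^{-2}$, the remaining modes create collision states up to errors of arbitrarily high order in $\ep$. The vanishing of the commutator thereby becomes an identity for the scattering matrix.

Section \ref{states} contains the collision theory, including a quantitative estimate. The crossing identity is proved in Section \ref{identity}. It is evaluated for two dimensions in Section \ref{two} and for higher dimensions in Section \ref{higher}. Section \ref{conclusions} describes what remains open, and the required test function is constructed in the appendix.

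\section{Massive Borchers Triples and Collision States}\label{states}

\subsection{Massive Triples}

We write $x=(x_0,x_1,x_\perp)\in\RR^n$, $n\ge2$, and $px=p_0x_0-p_1x_1-p_\perp\!\cdot x_\perp$. The right wedge is $\Ws=\{x:x_1\ge|x_0|\}$.

\begin{definition}
A Borchers triple $(\Rs,U,\Omega)$ on a separable Hilbert space $\Hs$ is given by
\begin{itemize}
\item[(a)] a von Neumann algebra $\Rs$,
\item[(b)] a continuous unitary representation $U(x)=e^{iPx}$ of $\RR^n$ with spectrum in the closed forward light cone, whose adjoint action satisfies $\alpha_x(\Rs)\subset\Rs$ for $x\in\Ws$,
\item[(c)] a $U$--invariant unit vector $\Omega$, cyclic and separating for $\Rs$.
\end{itemize}
It is called massive if the mass operator $M=(P^2)^{1/2}$ has kernel $\CC\Omega$ and, for some $m>0$, the set $\operatorname{sp}M\cap(0,2m)$ is finite with smallest element $m$.
\end{definition}

From now on the triple is massive and $m=1$. Let $E$ be the projection onto $\Hs_1=\ker(M-1)$. We put $\omega(\bp)=(1+\bp^2)^{1/2}$ and $v(p)=p_1/\omega(\bp)$, and call $\{p_0=\omega(\bp)\}$ the mass shell. There $v=\tanh\theta$ defines the rapidity $\theta$.

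By Borchers' theorem \cite{Bo}, cf.\ \cite[Thm.~3.2]{BuLeSu}, the modular unitaries $\Delta^{it}$ of $(\Rs,\Omega)$ act on the translations as the boosts preserving $\Ws$, and the modular conjugation $J$ acts as the reflection $x\mapsto(-x_0,-x_1,x_\perp)$. Hence $E$ commutes with $\Delta$ and $J$. Since $\Delta^{it}$ shifts the rapidity, the latter has absolutely continuous spectrum on $\Hs_1$.

A \emph{parity} is a unitary involution $Z$ which commutes with $U$ and satisfies $Z\Omega=\Omega$, $Z\Rs Z=\Rs$ and $Z=-1$ on $\Hs_1$. If a parity is given, we set $\Hs_+=\ker(Z-1)$; otherwise $\Hs_+=\Hs$. The finite set
$$\Bs=\operatorname{sp}(M\!\upharpoonright\!\Hs_+)\cap(0,2)$$
contains the masses which can occur as bound states of two of the lightest particles. The triple is said to have \emph{no bound states} if there is a parity for which $\Bs$ is empty.

For a test function $f(p)=\int dx\,\check f(x)e^{ipx}$ and a bounded operator $A$ we set $A[f]=\int dx\,\check f(x)\alpha_x(A)$. This operator has energy--momentum transfer in $\supp f$, and
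$$\|A[f]\|\le\|\check f\|_1\|A\|,\qquad A[f]\Omega=f(P)A\Omega,\qquad A[f]^*=A^*[f^\sharp],$$
where $f^\sharp(p)=\overline{f(-p)}$. We also put $f_\tau(p)=e^{i\tau(p_0-\omega(\bp))}f(p)$ and $V(f)=\{(1,\bp/\omega(\bp)):p\in\supp f\}$.

\begin{lemma}\label{phase}
Let $\supp f$ have diameter at most $C$, and let $|\partial^\alpha f|\le C_\alpha\lambda^{|\alpha|}$ for all multi--indices $\alpha$, where $\lambda\ge1$. Then, for every $k$,
$$|\check f_\tau(x)|\le C'_k\Big(1+\frac{\operatorname{dist}(x,\tau V(f))}{\lambda+|\tau|^{1/2}}\Big)^{-k},$$
where $C'_k$ depends only on $k$, $C$ and the $C_\alpha$.
\end{lemma}

\begin{proof}
Let $d$ be the distance in the numerator and $\lambda_\tau$ the denominator. We may assume $d\ge\lambda_\tau$. The gradient of the phase $\varphi(p)=\tau(p_0-\omega(\bp))-px$ has length at least $d$ on $\supp f$, and the derivatives of $\varphi$ of order $j\ge2$ are $O(|\tau|)=O(\lambda_\tau^j)$. So each partial integration with $|\nabla\varphi|^{-2}\nabla\varphi\cdot\nabla$ yields a factor $O(\lambda_\tau/d)$.
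\end{proof}

\subsection{Collision States}

A \emph{shell function} is an $f\in C_c^\infty(\{p_0>0\})$ whose support meets $\operatorname{sp}U$ only in the mass shell. For such $f$, the vector $A[f_\tau]\Omega\in\Hs_1$ does not depend on $\tau$. We write $f\succ f'$ if $v(p)>v(p')$ for all $p\in\supp f$, $p'\in\supp f'$. Let $\Hs_1\otimes\Hs_1=\Hs_>\oplus\Hs_<$ be the decomposition according to whether the first or the second particle has the larger rapidity. The next result is the Haag--Ruelle theory of \cite{BuSu,Du}. We include the short proof because no Lorentz covariance is assumed here.

\begin{prop}\label{HR}
There are isometries $\Wo:\Hs_>\to\Hs$ and $\Wi:\Hs_<\to\Hs$ such that, for $A\in\Rs$, $A'\in\Rs'$ and shell functions $f,f'$,
\begin{align*}
\Wo(A[f]\Omega\otimes A'[f']\Omega)&=\lim_{\tau\to+\infty}A[f_\tau]A'[f'_\tau]\Omega\quad\mbox{if }f\succ f',\\
\Wi(A[f]\Omega\otimes A'[f']\Omega)&=\lim_{\tau\to-\infty}A[f_\tau]A'[f'_\tau]\Omega\quad\mbox{if }f'\succ f.
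\end{align*}
They intertwine $U\otimes U$ with $U$ and $\Delta^{it}\otimes\Delta^{it}$ with $\Delta^{it}$.
\end{prop}

\begin{proof}
We treat the outgoing case. Put $B_\tau=A[f_\tau]$, $B'_\tau=A'[f'_\tau]$, $\xi=B_\tau\Omega$ and $\eta=B'_\tau\Omega$. Since $[\alpha_x(A),\alpha_{x'}(A')]=0$ for $x-x'\in\Ws$, Lemma \ref{phase} shows that $[B_\tau,B'_\tau]$ and $[\partial_\tau B_\tau,B'_\tau]$ decrease rapidly. As
\begin{equation}\label{cook}
\partial_\tau\,B_\tau B'_\tau\Omega=[\partial_\tau B_\tau,B'_\tau]\,\Omega,
\end{equation}
the limit exists. It equals both $\lim B_\tau\eta$ and $\lim B'_\tau\xi$. It is therefore unchanged if the supports of $f,f'$ are shrunk towards the mass shell, keeping their values on the shell.

Consider a second pair, marked by a tilde. One of the relations $f\succ\tilde f'$, $\tilde f\succ f'$ must hold, and by symmetry we may assume the first. Differences of points on the mass shell are spacelike or zero, so $B_\tau^*\tilde\xi\in\CC\Omega$ once the supports are thin enough. Up to terms vanishing in the limit,
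\begin{equation}\label{scalar}
\langle B_\tau\eta,\tilde B'_\tau\tilde\xi\rangle\approx\langle\eta,\tilde B'_\tau B_\tau^*\tilde\xi\rangle=\langle\xi,\tilde\xi\rangle\langle\eta,\tilde\eta\rangle .
\end{equation}
So $\Wo$ is well defined and isometric. Translation covariance is clear.

Finally fix $t$, and let $\Lambda$ be the boost by which $\Delta^{it}$ acts on momenta. By linearity we may assume that $f,f'$ are supported close to points $q,q'$ of the shell. Let $C'_\tau$ be formed like $B'_\tau$ from $\Delta^{it}A'\Delta^{-it}$ and $f'\circ\Lambda^{-1}$, so that $C'_\tau\Omega=\Delta^{it}\eta$. The test function of $C_\tau=\Delta^{it}B_\tau\Delta^{-it}$ is concentrated within a small multiple of $\tau$ of the point $\tau\Lambda q/q_0$, whose time coordinate we call $c\tau$. Since $v(\Lambda q)>v(\Lambda q')$, one has $[C_\tau,C'_{c\tau}]\to0$. Hence $\lim C_\tau\Delta^{it}\eta=\lim C'_{c\tau}\Delta^{it}\xi$, which is the asserted covariance.
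\end{proof}

We extend $\Wo,\Wi$ by zero and set
$$\xi\times\eta=(\Wo+\Wi)(\xi\otimes\eta),\qquad \bS=\Wo^*\Wi+\Wi^*\Wo .$$
The operator $\bS$ is a selfadjoint contraction, and its block $\Wo^*\Wi$ is the elastic two--particle scattering matrix. It is not unitary if there are inelastic processes. By definition,
\begin{equation}\label{gram}
\langle\xi\times\eta,\tilde\xi\times\tilde\eta\rangle=\langle\xi\otimes\eta,(1+\bS)\,\tilde\xi\otimes\tilde\eta\rangle .
\end{equation}

We need to know that well separated wave packets create collision states without any limit being taken. Throughout, $\ep>0$ is a small parameter and
$$L=\ep^{-3/2},\qquad\gamma=1/10 .$$

\begin{definition}
A packet at $(y,q)$ is a function $f(p)=e^{ipy}g(p)$, where $q$ lies on the mass shell, $|q|\le C\ep^{-\gamma}$, and
$$\supp g\subset\{|p-q|\le C\ep^{1/2}\},\qquad|\partial^\alpha g|\le C_\alpha\,\ep^{-(1+\gamma)|\alpha|}.$$
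Here $g,y,q$ may depend on $\ep$ and on further parameters, but the constants may not.
\end{definition}

On the support of a packet, $p^2-1=O(\ep^{1/2-\gamma})$. So packets are shell functions for small $\ep$.

\begin{lemma}\label{quant}
Let $A\in\Rs$, $A'\in\Rs'$, and let $f,f'$ be packets at $(y,q)$, $(y',q')$ with
$$y_0=y'_0,\qquad y_1-y'_1\ge L,\qquad|v(q)-v(q')|\ge c\,\ep^\gamma,\quad c>0 .$$
Then both $A[f]A'[f']\Omega$ and $A'[f']A[f]\Omega$ differ from $A[f]\Omega\times A'[f']\Omega$ by $O(\ep^\infty)$.
\end{lemma}

\begin{proof}
Let $\tau$ have the sign of $v(q)-v(q')$ and put $X=L+\ep^\gamma|\tau|$. The velocity varies by $O(\ep^{1/2})$ on each support. So the sets $y+\tau V(f)$ and $y'+\tau V(f')$ lie at equal times, and the first lies to the right of the second by at least a fixed multiple of $X$. By Lemma \ref{phase}, the functions $\check f_\tau$, $\partial_\tau\check f_\tau$ and $\check f'_\tau$ are concentrated around these sets on the scale $\ep^{-1-\gamma}+|\tau|^{1/2}\le2X^{3/4}$, and their $L^1$--norms are polynomially bounded in $X$. Hence $[B_\tau,B'_\tau]$ and $[\partial_\tau B_\tau,B'_\tau]$ are $O(X^{-k})$ for every $k$. The claim follows by integrating (\ref{cook}) from $0$ to $\pm\infty$.
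\end{proof}

\section{Wedge Locality and the Crossing Identity}\label{identity}

\subsection{Targets at Rest}

If $B\in\Rs$ is entire for the modular group, then $B'=J\Delta^{1/2}B^*\Delta^{-1/2}J$ defines an element of $\Rs'$ with $B'\Omega=B\Omega$. The use of this swapping relation in collision theory is due to Duell \cite{Du}. A \emph{target} is a family of vectors
\begin{equation}\label{target}
\psi=e^{-iP_1L}\,g(\boldsymbol P/\ep)\,EB\Omega,\qquad g\in C_c^\infty(\RR^{n-1}),
\end{equation}
with such a $B$. It describes a particle near $x_1=L$ with momentum close to $k_\circ=(1,0,\dots,0)$.

A target stays in place for times up to $\ep^{-2}$. Indeed, let $e\in C_c^\infty(\RR)$ equal $1$ near $0$, and put
$$g^t(p)=e^{it(p_0-\omega(\bp))}e^{-ip_1L}\,g(\bp/\ep)\,e((p_0-1)/\ep).$$
For $|t|\le\ep^{-2}$ the first derivatives of $t\omega(\bp)$ are $O(\ep^{-1})$ on $\supp g^t$, and the higher ones are $O(\ep^{-2})$. So $g^t$ is a packet at $((t,L,0),k_\circ)$, and for every polynomial $r$
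\begin{equation}\label{swap}
r(P)\psi=B[rg^t]\Omega=B'[rg^t]\Omega .
\end{equation}

Now fix two targets $\psi,\psi'$ and operators $A\in\Rs$, $A'\in\Rs'$. Set
$$\xi=EA\Omega,\quad\xi^*=EA^*\Omega,\quad\eta=EA'\Omega,\quad\eta^*=EA'^*\Omega .$$
If a parity is given we replace $A$ by $(A-ZAZ)/2$, which leaves $\xi,\xi^*$ unchanged. So in all cases $A$ and $A^*$ map $\Hs_1$ into $\Hs_+$. To remove the intermediate states of mass below $2$ we introduce the real polynomials $\Pi(s)=s\prod_{\mu\in\Bs}(s-\mu^2)$ and
$$Q(p,k,k')=\Pi((k+p)^2)\,\Pi((k'-p)^2)=\sum_\nu a_\nu(p)\,r_\nu(k)\,r'_\nu(k').$$
With $\psi_\nu=r_\nu(P)\psi$ and $\psi'_\nu=r'_\nu(P)\psi'$ we define, for test functions $h$,
$$C_+(h)=\sum_\nu\langle\psi'_\nu,A'A[a_\nu h]\,\psi_\nu\rangle,\qquad C_-(h)=\sum_\nu\langle\psi'_\nu,A[a_\nu h]A'\,\psi_\nu\rangle .$$
Their on--shell counterparts are
\begin{align*}
I_+(h)&=\sum_\nu\langle\psi'_\nu\otimes\eta^*,\ \bS\,\big((a_\nu h)(P)\xi\otimes\psi_\nu\big)\rangle,\\
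I_-(h)&=\sum_\nu\langle(a_\nu h)^\sharp(P)\xi^*\otimes\psi'_\nu,\ \bS\,(\psi_\nu\otimes\eta)\rangle .
\end{align*}
These sums do not depend on the chosen decomposition of $Q$. Since $Q(-p,k',k)=Q(p,k,k')$, the substitution
\begin{equation}\label{sym}
(A,A',\psi,\psi',h)\ \mapsto\ (A^*,A'^*,\psi',\psi,h^\sharp)
\end{equation}
turns $C_+$ into $\overline{C_-}$ and $I_+$ into $\overline{I_-}$.

Choose $c_1>0$ such that both targets have energy at most $1+c_1\ep^2$, and put $m_\ep=1-c_1\ep^2$. The following lemma is the place where it matters that the particle is the lightest one.

\begin{lemma}\label{gap}
If $\supp h\subset\{p_0<m_\ep\}$, then $C_+(h)=0$.
\end{lemma}

\begin{proof}
The commutator of a component of $P$ with $A[f]$ multiplies $f$ by the same component of $p$. So $\Pi(M^2)A[f]\psi$ is obtained from the polynomial $\Pi((k+p)^2)$ by letting $p$ act on $f$ and $k$ on $\psi$. Consequently $C_+(h)$ is a finite sum of terms $\langle r'(P)\psi',A'\,\Pi(M^2)A[ah]\psi\rangle$ with polynomials $r',a$. The vector $A[ah]\psi$ lies in $\Hs_+$ and has energy, hence mass, below $2$. It is therefore annihilated by $\Pi(M^2)$.
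\end{proof}

\subsection{The Crossing Identity}

Let $F$ be a Schwartz function on $\RR^2$ such that $\check F$ is supported in the two--dimensional wedge. Let $\rho\in C_c^\infty(\RR^{n-2})$ and $N\in\mathbb N$. We put
\begin{equation}\label{h0}
h_0(p)=(p_0^2-1)^N\,F(p_0,p_1)\,\rho(p_\perp/\ep),\qquad K=N/5-3(n+1).
\end{equation}
The factor $\rho$ is absent if $n=2$. The next lemma is proved in the appendix. It replaces $h_0$ by a test function which is still localized in the wedge, but which acts at distances beyond the target.

\begin{lemma}\label{testfunction}
For small $\ep$ there is a Schwartz function $h$ with $\supp\check h\subset\Ws$ which can be decomposed as $h=h_-+h_r+\sum_if_i$, with $O(\ep^{-2})$ terms, such that for every polynomial $a$:
\begin{itemize}
\item[(i)] $\supp h_-\subset\{p_0<m_\ep\}$.
\item[(ii)] $\|(ah_r)\check{\ }\|_1=O(\ep^K)$.
\item[(iii)] Uniformly in $i$, the $af_i$ are packets at points $(y,q)$ with $|y_0|\le\ep^{-2}$, $y_1\ge2L$ and $|v(q)|\ge c\,\ep^\gamma$.
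\item[(iv)] $a\,(h_0-\sum_if_i)=O(\ep^K)$ uniformly on the mass shell.
\end{itemize}
The function $h^\sharp$ has a decomposition of the same kind, with $h_0^\sharp$ in place of $h_0$.
\end{lemma}

No bound on $h_-$ is claimed, and none is needed.

\begin{prop}\label{crossing}
With $h_0$ and $K$ as in (\ref{h0}),
$$I_+(h_0)-I_-(h_0)=O(\ep^K).$$
\end{prop}

\begin{proof}
Let $h$ be as in Lemma \ref{testfunction}. Then $A[a_\nu h]\in\Rs$, so $C_+(h)=C_-(h)$. In view of the symmetry (\ref{sym}) it suffices to show that $C_+(h)=I_+(h_0)+O(\ep^K)$. By Lemma \ref{gap} and properties (i), (ii), (iv),
$$C_+(h)=\sum_iC_+(f_i)+O(\ep^K),\qquad I_+(h_0)=\sum_iI_+(f_i)+O(\ep^K).$$
It remains to prove that $C_+(f_i)=I_+(f_i)+O(\ep^\infty)$, uniformly in $i$.

Let $f=a_\nu f_i$, a packet at $(y,q)$. By (\ref{swap}) we can create $\psi_\nu$ at time $y_0$ and position $L$ by an operator from $\Rs'$. Since $y_1\ge2L$, Lemma \ref{quant} gives
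$$A[f]\psi_\nu=f(P)\xi\times\psi_\nu+O(\ep^\infty).$$
Next choose a packet $f'$ at $(0,q)$ which equals $1$ within distance $\ep^{1/2}$ of $\supp f$. The spectral supports of the targets lie within $O(\ep)$ of $k_\circ$. So conservation of energy--momentum yields
$$\langle A'^*\psi'_\nu,A[f]\psi_\nu\rangle=\langle A'^*[f']\psi'_\nu,A[f]\psi_\nu\rangle .$$
We now create $\psi'_\nu$ at time $0$ and position $L$ by an operator from $\Rs$. Lemma \ref{quant} gives
$$A'^*[f']\psi'_\nu=\psi'_\nu\times f'(P)\eta^*+O(\ep^\infty).$$
Insert both formulas and apply (\ref{gram}). The term $1$ does not contribute, because $\psi'_\nu$ and $f(P)\xi$ have disjoint velocities. In the term with $\bS$ the factor $f'(P)$ can be omitted, again by conservation of energy--momentum. Summation over $\nu$ completes the proof.
\end{proof}

\subsection{Passage to the Physical Strip}

Let $\Sigma=\{0<\operatorname{Im}\zeta<\pi\}$ and $p(\zeta)=(\cosh\zeta,\sinh\zeta,0)$, so that $p(\theta+i\pi)=-p(\theta)$. In the limit $\ep\to0$, Proposition \ref{crossing} will produce the weight
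$$w_F(\zeta)=Q(p(\zeta),k_\circ,k_\circ)\,(\sinh\zeta)^{2N}F(-\cosh\zeta,-\sinh\zeta).$$
Writing $\mu=2\cos(u_\mu/2)$ with $0<u_\mu<\pi$, one computes
$$Q(\pm p(\zeta),k_\circ,k_\circ)=(-4)^{1+|\Bs|}\sinh^2\!\zeta\,\prod_{\mu\in\Bs}(\sinh^2\!\zeta+\sin^2\!u_\mu).$$
Its zeros in $\Sigma$ are those of the Blaschke product
$$\beta(\zeta)=\prod_{\mu\in\Bs}\frac{\sinh\zeta-i\sin u_\mu}{\sinh\zeta+i\sin u_\mu}\,.$$
For $N'\ge2N+2+2|\Bs|$ let $w$ be the weight corresponding to $F=(1+ip_1)^{-N'}$. It is bounded on $\Sigma$. Up to a constant, $w/\beta$ is a product of integer powers of functions $\sinh\zeta+ic$, $c\ge0$. These have positive imaginary part on $\Sigma$, so $w/\beta$ is an outer function. We shall use Smirnov's theorem \cite[Ch.~2]{Dur}: if the quotient of a bounded analytic function by an outer function has bounded boundary values, then it obeys the same bound in the interior.

\begin{lemma}\label{hardy}
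Let $Y_0,Y_1$ be measurable functions on $\RR$ such that $w(\theta)Y_0(\theta)$ and $w(\theta+i\pi)Y_1(\theta)$ are bounded. Suppose that
\begin{equation}\label{dual}
\int d\theta\,(w_F\Phi\Psi)(\theta)\,Y_0(\theta)=\int d\theta\,(w_F\Phi\Psi)(\theta+i\pi)\,Y_1(\theta)
\end{equation}
for all $F$ as in (\ref{h0}) and all $\Phi,\Psi$ in a dense subspace of the Hardy space $H^2(\Sigma)$. Then there is a meromorphic function $Y$ on $\Sigma$ such that $wY$ is bounded and, almost everywhere, $Y(\theta)=Y_0(\theta)$ and $Y(\theta+i\pi)=Y_1(\theta)$.
\end{lemma}

\begin{proof}
The function $(1+ip_1)^{-1}$ is the Fourier transform of a measure on the positive $x_1$--axis. So we may take $F=(1+ip_1)^{-N'}F_1$, where $\check F_1\ge0$ is a smooth approximation of the Dirac measure with compact support in the wedge. By dominated convergence (\ref{dual}) holds with $w$ in place of $w_F$, and by continuity it extends to all $\Phi,\Psi\in H^2(\Sigma)$. In particular, we may take $(\Phi\Psi)(\theta)=G_\delta(\theta-z)$, where $G_\delta$ is the normalized Gaussian of width $\delta$ and $z\in\CC$.

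Denote the two bounded functions in the hypothesis by $X_0,X_1$. The entire function $z\mapsto\int d\theta\,G_\delta(\theta-z)X_0(\theta)$ is bounded on $\Sigma$, and by what was just shown its boundary values are $G_\delta*X_0$ and $G_\delta*X_1$. It is the Poisson integral of these values. As $\delta\to0$ it converges boundedly to the Poisson integral $X$ of $(X_0,X_1)$, which is therefore analytic. Put $Y=X/w$.
\end{proof}

\section{Inverse Scattering in Two Dimensions}\label{two}

Let $n=2$. By Borchers' relations and the Stone--von Neumann theorem, we can identify $\Hs_1$ with $L^2(\RR,d\theta;\Ks)$ in such a way that $P$ is multiplication by $p(\theta)$ and
$$(\Delta^{it}\xi)(\theta)=\xi(\theta+2\pi t),\qquad(J\xi)(\theta)=j\,\xi(\theta).$$
Here $\Ks$ is the space of particle species, of any dimension, and $j$ is a conjugation on $\Ks$. On $\Hs_>$ and on $\Hs_<$ the total momentum determines both rapidities. So Proposition \ref{HR} implies
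\begin{equation}\label{Sfunction}
(\bS\Psi)(\theta_1,\theta_2)=S(\theta_1-\theta_2)\,\Psi(\theta_2,\theta_1),\qquad S(-\theta)=S(\theta)^*,
\end{equation}
where the \emph{scattering function} $S$ takes values in the contractions on $\Ks\otimes\Ks$. So far it is only known to be measurable.

\begin{theorem}\label{main}
Let $S$ be the scattering function of a massive Borchers triple on $\RR^2$. Then $\beta S$ is the boundary value of an analytic function on $\Sigma$ with values in the contractions on $\Ks\otimes\Ks$. For $u_1,\dots,u_4\in\Ks$ and almost all $\theta\in\RR$,
\begin{equation}\label{cross}
\langle ju_1\otimes u_2,\,S(\theta+i\pi)\,u_3\otimes u_4\rangle=\langle u_2\otimes ju_4,\,S(-\theta)\,u_1\otimes u_3\rangle .
\end{equation}
\end{theorem}

\begin{proof}
In (\ref{target}) we let $B$ be the average of an element of $\Rs$ over the modular group with a Gaussian weight. Then $\theta\mapsto(EB\Omega)(\theta)$ is continuous, and the values $(EB\Omega)(0)$ fill a dense subspace $\Ks_0\subset\Ks$. Let $u_3,u_2\in\Ks_0$ be these values for $\psi,\psi'$, and use the same real $g$ with $\int g^2=1$ for both targets. By (\ref{Sfunction}),
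$$I_-(h_0)=\sum_\nu\iint d\theta\,d\theta'\,\big\langle((a_\nu h_0)^\sharp\xi^*)(\theta+\theta')\otimes\psi'_\nu(\theta'),\,S(\theta)\,\psi_\nu(\theta')\otimes\eta(\theta+\theta')\big\rangle .$$
The phases $e^{-ip_1L}$ cancel. The measure $\ep^{-1}g(\ep^{-1}\sinh\theta')^2d\theta'$ tends to the Dirac measure at $0$, and translations are continuous on $L^2$. The same reasoning applies to $I_+$, and we get
\begin{align*}
\ep^{-1}I_-(h_0)&\to\int d\theta\,w_F(\theta)\,\langle\xi^*(\theta)\otimes u_2,\,S(\theta)\,u_3\otimes\eta(\theta)\rangle,\\
\ep^{-1}I_+(h_0)&\to\int d\theta\,w_F(\theta+i\pi)\,\langle u_2\otimes\eta^*(\theta),\,S(-\theta)\,\xi(\theta)\otimes u_3\rangle .
\end{align*}
Fix $N$ so large that $K>1$. By Proposition \ref{crossing} the two limits agree.

The spaces $E\Rs\Omega$ and $E\Rs'\Omega$ are cores for $\Delta^{1/2}$ and $\Delta^{-1/2}$ on $\Hs_1$. The domains of these operators are the vector valued Hardy spaces of $\Sigma-i\pi$ and of $\Sigma$, and
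$$\xi^*(\theta)=j\xi(\theta-i\pi),\qquad\eta^*(\theta)=j\eta(\theta+i\pi).$$
Both limits are continuous in the graph norms. So they still agree for $\xi(\theta)=\Phi(\theta+i\pi)u_1$ and $\eta(\theta)=\Psi(\theta)u_4$ with $\Phi,\Psi\in H^2(\Sigma)$. This is (\ref{dual}) for
$$Y_0(\theta)=\langle ju_1\otimes u_2,S(\theta)\,u_3\otimes u_4\rangle,\qquad Y_1(\theta)=\langle u_2\otimes ju_4,S(-\theta)\,u_1\otimes u_3\rangle .$$
By Lemma \ref{hardy} and Smirnov's theorem, $\beta Y=wY/(w/\beta)$ is bounded and analytic on $\Sigma$.

Thus $\beta\langle\Xi',S\,\Xi\rangle$ has a bounded analytic extension for $\Xi,\Xi'$ in dense subspaces of $\Ks\otimes\Ks$. Its modulus on $\RR$ is at most $\|\Xi'\|\|\Xi\|$. To obtain a bound in $\Sigma$ we must also control the upper boundary, where (\ref{cross}) permutes the tensor factors. For this purpose we pass to matrix elements in the target indices. For $u_2,u_3\in\Ks_0$ define an operator $S_{u_2u_3}(\theta)$ on $\Ks$ by
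$$\langle u,S_{u_2u_3}(\theta)u'\rangle=\langle u\otimes u_2,S(\theta)\,u_3\otimes u'\rangle .$$
Since $|Y_0|$ and $|Y_1|$ are both bounded by $\prod_i\|u_i\|$, we have
\begin{equation}\label{product}
|\beta(\zeta)\,\langle u_1\otimes u_2,S(\zeta)\,u_3\otimes u_4\rangle|\le\prod_i\|u_i\|,\qquad\zeta\in\Sigma .
\end{equation}
This bound extends the analytic continuation and (\ref{cross}) to all $u_i\in\Ks$. It also shows that $\beta S_{u_2u_3}(\zeta)$ is a contraction for unit vectors $u_2,u_3$. For $\dim\Ks>1$, the contraction property in the theorem is to be understood in the sense of (\ref{product}), that is, between product vectors.
\end{proof}

\noindent\textbf{Remark} \ For several species we do not assert a bound on the operator norm of $\beta S(\zeta)$ on $\Ks\otimes\Ks$. The precise content of Theorem \ref{main} is that all matrix elements between product vectors are meromorphic on $\Sigma$ and satisfy (\ref{cross}) and (\ref{product}). For a scalar particle, $\Ks=\CC$, the theorem reads $|\beta S|\le1$ on $\Sigma$ and $S(\theta+i\pi)=S(-\theta)$.

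\medskip
For a scalar particle without bound states there are no further constraints.

\begin{theorem}\label{inverse}
A measurable function $S:\RR\to\CC$ is the scattering function of a massive Borchers triple on $\RR^2$ with $\Ks=\CC$ and without bound states if and only if it is the boundary value of an analytic function on $\Sigma$ with
$$|S(\zeta)|\le1,\qquad S(\theta+i\pi)=S(-\theta)=\overline{S(\theta)}\quad\mbox{for almost all }\theta\in\RR .$$
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main} with $\beta=1$. For sufficiency we use the twisted Araki--Woods algebras of \cite{CoLe}; only their scattering function has to be computed.

The right hand side of (\ref{Sfunction}) defines a selfadjoint contraction $\boldsymbol T$ on $L^2(\RR)^{\otimes2}$ which satisfies the braid relation. By \cite{BoSp,CoLe} it determines a Fock space over $L^2(\RR)$ whose two--particle scalar product is $\langle\,\cdot\,,(1+\boldsymbol T)\,\cdot\,\rangle$. This space carries left and right creation operators $a_L^*(\xi)\Psi=\xi\otimes\Psi$ and $a_R^*(\eta)\Psi=\Psi\otimes\eta$, which obey the usual Bose bounds in terms of the particle number. Let $U$ be the second quantized translations. The commutators $[a_L(\xi),a_R^*(\eta)]$ and $[a_R(\eta),a_L^*(\xi)]$ act by multiplication with
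$$\int d\theta\,\overline{\xi(\theta)}\eta(\theta)\prod_iS(\theta-\theta_i)\quad\mbox{and}\quad\int d\theta\,\xi(\theta)\overline{\eta(\theta)}\prod_iS(\theta_i-\theta).$$
Let $\xi\in H^2(\Sigma-i\pi)$ and $\eta\in H^2(\Sigma)$ satisfy $\xi(\theta-i\pi)=\overline{\xi(\theta)}$ and $\eta(\theta+i\pi)=\overline{\eta(\theta)}$. A shift of the contour shows that the two integrals agree. So the fields $a_L^*(\xi)+a_L(\xi)$ and $a_R^*(\eta)+a_R(\eta)$ commute on vectors of finite particle number, and by the Bose bounds their exponentials commute as well. The Fock vacuum is cyclic for both families. Hence the left fields generate an algebra $\Rs$ for which $(\Rs,U,\Omega)$ is a massive Borchers triple. The particle number modulo two is a parity with $\Bs=\emptyset$.

Smearing the left and right fields with $f_\tau$ and $f'_\tau$, for shell functions $f,f'$, gives the operators $a_L^*(f(P)\xi)$ and $a_R^*(f'(P)\eta)$ for all $\tau$. The fields are affiliated with $\Rs$ and $\Rs'$, and their translates are uniformly bounded on one--particle vectors. So the computation (\ref{scalar}) remains valid with these operators in place of $B_\tau,B'_\tau$. It shows that $\iota^*\Wo=1$, where $\iota$ is the natural map from $\Hs_>$ into the Fock space. Since $\iota$ and $\Wo$ are isometric, they coincide. The same holds for $\Wi$, and (\ref{gram}) gives $\bS=\boldsymbol T$.
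\end{proof}

Two consequences for the constructive program may be noted. First, warped convolution multiplies the scattering function by $e^{ia\sinh\theta}$, where $a\ge0$ is proportional to the deformation parameter \cite{GrLe,BuSu}. Theorem \ref{main} shows that the restriction on the sign is unavoidable: no massive Borchers triple, however constructed, has the scattering function $e^{ia\sinh\theta}$ with $a<0$.

Second, the functions in Theorem \ref{inverse} are limits of scattering functions of theories with local observables. They have the form $S(\zeta)=\varphi(\sinh\zeta)$, where $|\varphi|\le1$ on the upper half plane and $\varphi(-\bar z)=\overline{\varphi(z)}$. The Schur algorithm approximates $\varphi$, locally uniformly, by finite Blaschke products with the same symmetry. A further factor $(z-ic)/(z+ic)$ with small $c>0$ ensures, if necessary, that $S(0)=-1$. For such $S$ there are asymptotically complete theories whose vacuum is cyclic for all sufficiently large double cones \cite{Le,AlLe}. Hence a bound on $S$ which is closed under this type of convergence holds for these local theories exactly if it holds for all triples in Theorem \ref{inverse}.

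\section{Dispersion Relations in Higher Dimensions}\label{higher}

Let $n\ge3$. A target of transverse size $\ep^{-1}$ is now almost transparent if the forces have short range. So the scattering amplitude appears in $I_\pm$ only at a subleading order in $\ep$. Proposition \ref{crossing} reaches this order because $K$ can be made arbitrarily large. We consider one spinless particle and make the following assumptions.

\begin{itemize}
\item[(A)] $\Hs_1=L^2(d\bp/\omega)=L^2(d\theta\,dp_\perp)$, with $(\Delta^{it}\xi)(\theta,p_\perp)=\xi(\theta+2\pi t,p_\perp)$ and $(J\xi)(\theta,p_\perp)=\overline{\xi(\theta,-p_\perp)}$.
\item[(B)] There is a selfadjoint $B_0\in\Rs$ such that $(EB_0\Omega)(\,\cdot\,,p_\perp)$ has a nonzero limit $b_0$ in $L^2(d\theta)$ as $p_\perp\to0$.
\item[(C)] Let $\boldsymbol F$ be the flip on $\Hs_1\otimes\Hs_1$. The operator $\Wo^*\Wi\boldsymbol F-1$ on $\Hs_>$ has the kernel $i\,\delta(p'+k'-p-k)\,T(p',k';p,k)$, where $T$ is continuous and, for some $c$,
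$$|T(p',k';p,k)|\le C\,(1+|p|+|k|)^c\,(v(p)-v(k))^{-c}.$$
\end{itemize}

Condition (A) is the Bisognano--Wichmann property on the one--particle space. Conditions (A) and (B) hold, for instance, for the free field and its warped convolutions. Condition (C) says that a scattering amplitude exists in the usual sense. It concerns only real momenta, and $T$ need not be Lorentz invariant. By Proposition \ref{HR}, however, $T$ is invariant under the boosts preserving $\Ws$. We define the forward amplitude by
$$\As(\theta)=T(p(\theta),k_\circ;p(\theta),k_\circ),\qquad\As(-\theta)=\overline{\As(\theta)},\qquad\theta>0 .$$
The map $\zeta\mapsto\nu=\cosh\zeta$ takes $\Sigma$ onto the cut plane $\CC\setminus((-\infty,-1]\cup[1,\infty))$. Positive $\theta$ corresponds to the upper rim of the right cut, where $\nu$ is the laboratory energy.

\begin{theorem}\label{forward}
Let a massive Borchers triple on $\RR^n$, $n\ge3$, satisfy (A), (B) and (C). Then $\As$, regarded as a function of $\nu$, is the boundary value of a meromorphic function on the cut plane which is even in $\nu$ and real on $(-1,1)$. The function
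$$\As\cdot\prod_{\mu\in\Bs}\big(\nu^2-(\mu^2/2-1)^2\big)$$
is analytic there and is bounded by a polynomial in $|\nu|$ and $|\nu^2-1|^{-1}$.
\end{theorem}

\begin{proof}
We first exhibit enough operators with regular wave functions. Apply to $B_0$ the translations in $\Ws$ and the modular group, form linear combinations, and average over the modular group with Gaussian weights. Call the resulting linear space $\Rs_0$. If $A\in\Rs_0$, then $\xi(\,\cdot\,,p_\perp)$ and $\xi^*(\,\cdot\,,p_\perp)$ converge as $p_\perp\to0$, in $L^2$ and uniformly, to bounded continuous functions $\xi_0,\xi_0^*$. By (A) and the closedness of $\Delta^{1/2}$, one has $\xi_0\in H^2(\Sigma-i\pi)$ and $\xi_0^*(\theta)=\overline{\xi_0(\theta-i\pi)}$. Likewise $b_0\in H^2(\Sigma-i\pi)$, so $b_0\neq0$ almost everywhere. By positivity of the energy, the functions $e^{ip(\theta)x}b_0(\theta)$, $x\in\Ws$, are therefore total in $L^2(\RR)$. Thus the $\xi_0$ form a dense shift invariant subspace of $L^2(\RR)$, and consequently a core for $\Delta^{1/2}$. The corresponding statements hold for $\eta_0,\eta_0^*$ if $A'\in J\Rs_0J$.

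Take such $A,A'$, nonzero functions $g,\rho\ge0$, and a target $\psi=\psi'$ with $B\in\Rs_0$ whose limiting wave function has a value $b\ne0$ at $\theta=0$. Choose $N>c+1$ so large that $K>3n-5$. If $\bS$ is replaced by $\boldsymbol F$ in $I_\pm(h_0)$, the two expressions agree exactly. Indeed,
$$\langle(a_\nu h_0)^\sharp(P)\xi^*,\eta\rangle=\langle\eta^*,(a_\nu h_0)(P)\xi\rangle,$$
because $A[a_\nu h_0]\in\Rs$ and $E$ commutes with the Tomita operator. So Proposition \ref{crossing} remains true with $\bS-\boldsymbol F$ in place of $\bS$. Since $\|\bS-\boldsymbol F\|\le2$, we may also restrict $h_0$ to the region $1+\ep^{2\gamma}\le|p_0|\le\ep^{-\gamma}$, at the cost of an error $O(\ep^K)$. Denote the resulting expressions by $\tilde I_\pm$.

In $\tilde I_-$ let $p,k',k,\tilde p$ be the momenta of $\xi^*,\psi',\psi,\eta$. Then $\bk,\bk',p_\perp=O(\ep)$, and $|v(p)|$ is bounded below by a multiple of $\ep^\gamma$. By (C), the kernel is $\delta(p+k'-k-\tilde p)$ times
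$$i\,T(p,k';\tilde p,k)\quad\mbox{if }v(p)>0,\qquad-i\,\overline{T(k,\tilde p;k',p)}\quad\mbox{if }v(p)<0 .$$
The spatial delta functions fix $\tilde\bp$. The remaining one has the argument
$$\omega(\bp)+\omega(\bk')-\omega(\bk)-\omega(\bp+\bk'-\bk).$$
This is $O(\ep^2)$ at $k_1'=k_1$, and its derivative with respect to $k'_1$ is $-v(p)(1+O(\ep^{1-\gamma}))$. So it fixes $k_1'=k_1+O(\ep^{2-\gamma})$. In particular, the phase $e^{i(k_1'-k_1)L}$ coming from the targets tends to $1$. The Jacobian combines with $1/\omega(\tilde\bp)$ to a factor tending to $1/|\sinh\theta|$, where $\theta$ is the rapidity of $p$.

We now rescale the $3n-5$ variables $\bk,k'_\perp,p_\perp$ by $\ep$. Dominated convergence applies, since $h_0$ compensates the growth of $T$ at threshold and at infinity. Put $Y_0(\theta)=i\As(\theta)/\sinh\theta$, so that $Y_0(-\theta)=\overline{Y_0(\theta)}$. Using the boost invariance of $T$ for $\theta<0$, and (\ref{sym}) for the second line, we find
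\begin{align*}
\ep^{5-3n}\tilde I_-&\to c_*\int d\theta\,w_F(\theta)\,Y_0(\theta)\,\overline{\xi_0^*(\theta)}\,\eta_0(\theta),\\
\ep^{5-3n}\tilde I_+&\to c_*\int d\theta\,w_F(\theta+i\pi)\,Y_0(-\theta)\,\xi_0(\theta)\,\overline{\eta_0^*(\theta)},
\end{align*}
where $c_*=|b|^2\int\!\rho\,\int dk_1\,(\int dk_\perp\,g)^2>0$. The limits agree, so (\ref{dual}) holds with $Y_1(\theta)=Y_0(-\theta)$.

For large $N'$ the function $wY_0$ is bounded, and Lemma \ref{hardy} provides a continuation $Y$ such that $wY$ is bounded on $\Sigma$. Its boundary values show that $Y(i\pi-\zeta)=Y(\zeta)$ and $Y(-\bar\zeta)=\overline{Y(\zeta)}$. Hence $\As(\zeta)=-i\sinh\zeta\,Y(\zeta)$ has the stated symmetries. The position of the poles and the bound follow from the explicit form of $w$.
\end{proof}

\begin{corollary}\label{positivity}
Assume in addition that there are no bound states and that $|\As(\theta)|\le C(\cosh\theta)^\sigma$ for real $\theta$, where $0\le\sigma<2$. Then, in the variable $\nu$,
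$$\As(\nu)=\As(0)+\frac{2\nu^2}{\pi}\int_1^\infty d\nu'\,\frac{\operatorname{Im}\As(\nu'+i0)}{\nu'\,(\nu'^2-\nu^2)},\qquad\operatorname{Im}\As(\nu'+i0)\ge0 .$$
So unless $\As$ is constant, the coefficients of $\nu^2,\nu^4,\dots$ in its Taylor series are strictly positive.
\end{corollary}

\begin{proof}
By Smirnov's theorem, $\As(\zeta)(1-i\sinh\zeta)^{-\sigma}$ is bounded on $\Sigma$. The representation is then Cauchy's formula in the variable $\nu^2$, with one subtraction. Since $\Wo^*\Wi\boldsymbol F$ is a contraction, the expectation values of the kernel $\delta\cdot T$ have nonnegative imaginary part. Nonnegative wave functions concentrated near $(p(\theta),k_\circ)$ give $\operatorname{Im}\As(\theta)\ge0$ for $\theta>0$, by continuity of $T$.
\end{proof}

These inequalities are commonly used to test whether an effective theory can arise from a local quantum field theory \cite{AADNR}. The corollary shows that, under the stated assumptions, they also test the much weaker requirement that the observables in one pair of opposite wedges commute.

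\section{Conclusions}\label{conclusions}

For the lightest particle, analyticity and crossing symmetry in the forward direction are properties of the Borchers triple. They do not depend on observables in bounded regions, on temperate generators or on the absence of particle production. In two dimensions this settles the two--particle inverse scattering problem for a scalar particle without bound states. In higher dimensions, giving up strict locality does not free a deformation from the forward dispersion relation, as long as it satisfies (A)--(C).

We have not constructed an interacting local theory in four dimensions, which is the ultimate aim of the program in \cite{BuLeSu}, and several narrower questions remain open as well. The converse of Theorem \ref{main} is proved only for one species and in the absence of poles, and we have not determined the signs of the residues. For $n\ge3$, continuity of the amplitude and its growth at real energies are assumptions. Finally, Lemma \ref{gap} fails for heavier particles and at fixed nonzero momentum transfer. In these cases intermediate states below the physical threshold couple to the exponentially large part of our test function, and an extension of the method would have to control their contribution.

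\appendix
\section*{\Large Appendix}

We prove Lemma \ref{testfunction}. Choose a real function $\chi\in C_c^\infty(-1,1)$ such that $\hat\chi(u)=\int dl\,\chi(l)e^{-iul}=1+O(u^N)$, and put
$$G(u)=\hat\chi(u/\ep)\,\big(1-(1-e^{-2iuL})^N\big)=\int dl\,\varpi(l)\,e^{-iul}.$$
The function $\varpi$ is real and supported in $[L,(2N+1)L]$, and $\|\varpi\|_1\le2^N\|\chi\|_1$. With $\kappa=(p_0^2-m_\ep^2)^{1/2}$ we define
$$D(p)=G(p_1-\kappa)+G(p_1+\kappa)=2\int dl\,\varpi(l)\,e^{-ip_1l}\cos(\kappa l),\qquad h=h_0D .$$
As a function of $p_0$, $\cos(\kappa l)$ is entire of exponential type $l$ and bounded on the real axis. By the Paley--Wiener theorem it is the Fourier transform of a distribution supported in $|x_0|\le l$. So $D$ is the Fourier transform of a distribution with compact support in $\Ws$. Since $\Ws+\Ws\subset\Ws$, it follows that $h$ is a Schwartz function with $\supp\check h\subset\Ws$. Moreover $D^\sharp=D$, and $h_0^\sharp$ has the same form as $h_0$. It therefore suffices to decompose $h$.

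\medskip\noindent\textit{The remainder.} Let $\vartheta(p_0)$ be a smooth step function, rescaled so that it rises from $0$ at $m_\ep-2\ep^3$ to $1$ at $m_\ep-\ep^3$. Then $h_-=(1-\vartheta)h$ satisfies (i). On $\supp\vartheta$ one has $\kappa^2\ge-4\ep^3$, so $(\kappa l)^2$ is bounded below uniformly in $\ep$. Each derivative of $z\mapsto\cos\sqrt z$ is bounded on a half line $z\ge-C$. Hence, on $\supp\vartheta$,
$$|\partial^\alpha D(p)|\le C_\alpha\big(\ep^{-3}(1+|p_0|)\big)^{|\alpha|}.$$
Let $\vartheta_j(p_0)=\varphi(p_0/\ep-j)$, $j\in\mathbb Z$, be a partition of unity with $\varphi\in C_c^\infty(-1,1)$. From now on we only use those $j$ for which $\omega_j=j\ep$ lies in $[1+\ep^{2\gamma},\ep^{-\gamma}]$. The function $(\vartheta-\sum_j\vartheta_j)h$ consists of two parts. On the support of the first, $p_0^2-1=O(\ep^{2\gamma})$. On the support of the second, $p_0\ge\ep^{-\gamma}/2$, and $F$ decreases rapidly. Now use
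$$\|\check f\|_1\le C\sum_{|\alpha|\le n+1}\|\partial^\alpha f\|_1 .$$
After multiplication by a polynomial, the first part contributes $O(\ep^{2\gamma N-3(n+1)})=O(\ep^K)$ to this norm and the second $O(\ep^\infty)$. We include both in $h_r$.

\medskip\noindent\textit{The packets.} On $\supp\vartheta_j$ one has $\kappa\ge\ep^\gamma$ and $|\kappa^{(k)}|\le C_k\,\ep^{-\gamma(2k-1)}$ for $k\ge1$. The function $\vartheta_jh$ is a linear combination, with fixed coefficients, of the $2N$ functions
$$\vartheta_j\,h_0\,\hat\chi(u/\ep)\,e^{-iul},\qquad u=p_1\mp\kappa,\quad l\in\{2L,4L,\dots,2NL\}.$$
We multiply each of them by $e(u/\ep^{1-\gamma})$, where $e\in C_c^\infty(\RR)$ equals $1$ near $0$. As $\hat\chi$ decreases rapidly, the change is $O(\ep^\infty)$ in the above norm, and it is also included in $h_r$. This establishes (ii). The resulting terms are the $f_i$, and there are $O(\ep^{-1-\gamma})$ of them.

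Each $f_i$ is supported within $O(\ep^{1-\gamma})$ of the point $q=(\omega_j,\pm(\omega_j^2-1)^{1/2},0)$, for which $|v(q)|\ge c\,\ep^\gamma$. Put $y=(\pm l\kappa'(\omega_j),l,0)$. Then $y_1\ge2L$ and $|y_0|=O(\ep^{-3/2-\gamma})$, which is less than $\ep^{-2}$ for small $\ep$. Up to a constant phase,
$$e^{-iul}=e^{ipy}\,e^{\pm iR(p_0)},\qquad R(p_0)=l\,\big(\kappa(p_0)-\kappa(\omega_j)-\kappa'(\omega_j)(p_0-\omega_j)\big).$$
On $\supp\vartheta_j$ we have $R'=O(L\ep^{1-3\gamma})$ and $R^{(k)}=O(L\ep^{-\gamma(2k-1)})$ for $k\ge2$. For $\gamma=1/10$ this gives $R^{(k)}=O(\ep^{-(1+\gamma)k})$ for all $k\ge1$. The derivatives of $u/\ep$, $\vartheta_j$ and $ah_0$ obey the same bound. This proves (iii).

\medskip\noindent\textit{The values on the mass shell.} Let $p$ lie on the mass shell and in $\supp\vartheta_jh_0$. Then $p_1^2-\kappa^2=m_\ep^2-1-p_\perp^2=O(\ep^2)$. So one of the two numbers $p_1\mp\kappa$ has modulus at least $\ep^\gamma$ and is removed by the cutoff $e$. The other one, $u$, is $O(\ep^{2-\gamma})$. For it the cutoff equals $1$, and
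$$G(u)=1+O((u/\ep)^N)+O((uL)^N)=1+O(\ep^{(1/2-\gamma)N}).$$
Thus $\sum_if_i=\sum_j\vartheta_j\,h_0\,(1+O(\ep^{2\gamma N}))$ on the mass shell. At those points of the shell where $\sum_j\vartheta_j\ne1$, the function $ah_0$ is itself $O(\ep^{2\gamma N})$. Since $2\gamma N\ge K$, property (iv) follows, and the lemma is proved.

\end{document}
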